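\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\tO}{\widetilde\Omega}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short computation of the variational Poisson cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
De Sole and Kac computed the variational Poisson cohomology of an $\ell\times\ell$ matrix
differential operator $K$ of order $N$ with quasiconstant coefficients and invertible leading
coefficient. When the quasiconstants form a linearly closed field, the $k$-th cohomology has
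dimension $\binom{N\ell}{k+1}$, with explicit representatives linear in the dependent variables.
We give a short self-contained proof of this theorem in its full generality.
It rests on the observation that the maps which control the cohomology in the various degrees
form a single derivation of a Grassmann algebra on $N\ell$ generators.
The only differential equations to be solved are therefore those in degree one,
and no theory of polydifferential operators is needed.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{sec:1}

\noindent
The variational Poisson cohomology of a Hamiltonian operator contains the obstructions to the
Lenard-Magri recursion, by which one constructs the integrals of motion of a bi-Hamiltonian
equation \cite{Mag,DSK13}.

We start by describing the objects involved.
Let $\mc V$ be an algebra of differential functions in the variables $u_1,\dots,u_\ell$,
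with quasiconstants $\mc F$ and constants $\mc C$,
and let $K$ be an $\ell\times\ell$ matrix differential operator over $\mc F$,
of order $N$ and with invertible leading coefficient.
Adjoining to $\mc V$ odd variables $\theta_1,\dots,\theta_\ell$ and all their derivatives,
one gets a superalgebra $\tO^\bullet(\mc V)$ with the differential
\begin{equation}\label{eq:intro1}
\delta_K=\sum_{j,n}(\partial^n\eta_j)\frac{\partial}{\partial u_j^{(n)}}\,,
\qquad\text{where}\quad
\eta_j=\sum_i K_{ji}(\partial)\theta_i\,.
\end{equation}
This is the \emph{generalized de Rham complex}. Its quotient
$\Omega^\bullet(\mc V)=\tO^\bullet(\mc V)/\partial\tO^\bullet(\mc V)$ is the
\emph{generalized variational complex}. For skewadjoint $K$ it is, up to signs and a shift of
degree, the variational Poisson cohomology complex of $K$.

The main result of De Sole and Kac \cite[Theorem 11.10]{DSK13} is that, for $\mc V$ normal and
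$\mc F$ linearly closed,
\begin{equation}\label{eq:intro2}
\dim_{\mc C}H^k(\Omega^\bullet(\mc V),\delta_K)=\binom{N\ell}{k+1}\,,
\end{equation}
and that each class has a unique representative $\tint\sum_ju_jP_j$ with $P$ in a certain space
$\Sigma_k(K^*)$ of polydifferential operators.

Their proof takes up Section 11 and the Appendix of \cite{DSK13}.
They first show, using local homotopy operators, that the cohomology of $\tO^\bullet(\mc V)$ is
the Grassmann algebra $\Lambda$ over $\mc F$ on the $\theta_i^{(n)}$ with $n<N$.
The long exact sequence then produces an endomorphism $\alpha_k$ of each $\Lambda^k$.
It remains to prove that $\alpha_k$ is surjective, to identify $\Ker\alpha_{k+1}$ with
$\Sigma_k(K^*)$, and to find the dimension of the latter.
The identification is obtained by a reduction of degrees in three stages.
The other two problems are converted, for each $k$, into a system of linear differential
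equations in $\ell\binom{N\ell}{k}$ unknowns. This system is analyzed by means of majorants,
Dieudonn\'e determinants of matrix pseudodifferential operators, and the combinatorics of a
special basis of the polynomial ring.

In the present paper all three problems are settled by one formula.
The Leibniz rule shows that, for $C\in\Lambda$,
\begin{equation}\label{eq:intro3}
\partial C=\nabla C+\sum_j\eta_j\,\iota_jC\,,
\end{equation}
where $\nabla$ and the $\iota_j$ are derivations of $\Lambda$.
The maps $\alpha_k$ are the homogeneous components of $\nabla$.
Since $\nabla$ is a derivation, it suffices to find a basis of $\Lambda^1$ which it annihilates.
In the corresponding monomial basis of $\Lambda^k$ it just differentiates the coefficients,
so it is surjective, with kernel of dimension $\binom{N\ell}{k}$.
The isomorphism $\Ker\alpha_{k+1}\to\Sigma_k(K^*)$ is $C\mapsto(\iota_jC)_j$.
In other words, the cohomology consists of the first integrals of positive degree of the ordinary
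differential equation $K(\partial)\theta=0$ in an odd unknown $\theta$, and these are
polynomials in the linear first integrals.

Several ingredients are taken from earlier work.
The statements of Theorems \ref{th:derham} and \ref{th:main}, and the plan of deriving the second
from the first, are those of \cite{DSK13}.
Odd variables were used to compute Poisson cohomology by Getzler \cite{Get}; their relation to
the arrays of \cite{DSK13} is noted in \cite{DSK12}.
Our proof of Theorem \ref{th:derham} integrates one variable at a time, as in \cite{BDSK09}.
It does so after a change of generators of the kind known in BRST cohomology as passing to
contractible pairs \cite{BBH}.
Theorem \ref{th:main}(a) is an odd version of the correspondence between conservation laws and
their characteristics \cite[Section 4.3]{Ol}, and Lemma \ref{lem:app} is a standard fact on
differential modules, cf. \cite{vdPS}.

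The closest later computations are those of Carlet, Casati and Shadrin \cite{CCS} for scalar
multidimensional Dubrovin-Novikov brackets, and of Casati and Wang \cite{CW} for scalar difference
operators. They also reduce to an algebra of odd variables alone, and then use long exact
sequences. Casati and Vitolo \cite{CV} obtain in this way a vanishing result for the leading part
of a homogeneous operator of any order; the familiar argument of Lemma \ref{lem:order} appears
there too. Constant operators $K_1\partial$ are treated by a different method in \cite{BDSK20}.
These papers concern special operators, and we know of no proof of \eqref{eq:intro2} for general
$K$ other than the original one. What is new here is the use of \eqref{eq:intro3} in place of the
reduction of degrees and the Appendix of \cite{DSK13}.

In Section \ref{sec:2} we give the definitions and compare them with those of \cite{DSK13}.
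The proof occupies Sections \ref{sec:3.1} and \ref{sec:3.2}, together with one lemma in the
Appendix, and it uses no result from the literature.
In Section \ref{sec:3.3} we write down a basis of the cohomology and show how the
hypotheses can be relaxed.

The base field has characteristic zero, $\mb Z_+=\{0,1,2,\dots\}$, and $I=\{1,\dots,\ell\}$
is finite.


\section{The generalized de Rham and variational complexes}\label{sec:2}

\subsection{Normal algebras of differential functions}\label{sec:2.1}

An \emph{algebra of differential functions} is a unital commutative associative algebra $\mc V$
with a derivation $\partial$ and mutually commuting derivations
$\frac{\partial}{\partial u_j^{(n)}}$, $j\in I$, $n\in\mb Z_+$, subject to two axioms.
To state them, we number the latter derivations in the lexicographic order of $(n,j)$:
$$
D_{n\ell+j}=\frac{\partial}{\partial u_j^{(n)}}\,,\qquad D_r=0\ \text{ for } r\leq0\,.
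$$
The axioms are that each $f\in\mc V$ is killed by all but finitely many $D_r$, and that
\begin{equation}\label{eq:comm}
[D_r,\partial]=D_{r-\ell}\,.
\end{equation}
Thus $\mc V$ is the union of the subalgebras
$$
\mc V_r=\{f\in\mc V\mid D_tf=0\text{ for all }t>r\}\,,\qquad r\in\mb Z_+\,,
$$
each of which is preserved by every $D_t$.
One calls $\mc V$ \emph{normal} if $D_r\mc V_r=\mc V_r$ for all $r\geq1$.
The elements of $\mc F=\mc V_0$ are the \emph{quasiconstants}, and those of $\mc C=\Ker\partial$
are the \emph{constants}. By \eqref{eq:comm}, $\partial\mc F\subset\mc F$ and $\mc C\subset\mc F$.

A differential field $\mc F$ is \emph{linearly closed} if every nonzero scalar differential
operator $A\in\mc F[\partial]$ maps $\mc F$ onto $\mc F$, and has a nonzero kernel in $\mc F$
whenever its order is positive.

From now on $\mc V$ is normal, $\mc F$ is a field, and $K=\sum_{n=0}^NK_n\partial^n$, where the
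$K_n$ are $\ell\times\ell$ matrices over $\mc F$ and $K_N$ is invertible.
We do not assume that $K$ is skewadjoint.

\subsection{The complexes in terms of odd variables}\label{sec:2.2}

Let $\tO^\bullet=\bigoplus_{k\geq0}\tO^k$ be the Grassmann algebra over $\mc V$ on generators
$\theta_i^{(n)}$, $i\in I$, $n\in\mb Z_+$, of degree $1$.
We extend $\partial$ and $D_r$ to even derivations of $\tO^\bullet$ by
$\partial\theta_i^{(n)}=\theta_i^{(n+1)}$ and $D_r\theta_i^{(n)}=0$.
Relation \eqref{eq:comm} still holds. Put
\begin{equation}\label{eq:delta}
\eta_{n\ell+j}=\partial^n\sum_{i\in I}K_{ji}(\partial)\theta_i\,,
\qquad
\delta_K=\sum_{r\geq1}\eta_rD_r\,.
\end{equation}
The $\eta_r$ anticommute and are killed by the commuting derivations $D_t$, so $\delta_K^2=0$.
By \eqref{eq:comm} and $\partial\eta_r=\eta_{r+\ell}$, the odd derivation $\delta_K$ commutes with
$\partial$. Hence it descends to $\Omega^\bullet=\tO^\bullet/\partial\tO^\bullet$.
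We write $\tint:\tO^\bullet\to\Omega^\bullet$ for the quotient map.
The words ``closed'' and ``exact'' will always refer to $(\tO^\bullet,\delta_K)$.

Let $\Lambda=\bigoplus_k\Lambda^k\subset\tO^\bullet$ be the subalgebra generated by $\mc F$ and
the $N\ell$ elements $\theta_i^{(n)}$ with $n<N$, and let
\begin{equation}\label{eq:sigma}
\Sigma_k(K^*)=\Big\{P=(P_j)_{j\in I}\in(\Lambda^k)^\ell\ \Big|\
\sum_{j\in I}\eta_jP_j\in\partial\tO^{k+1}\Big\}\,.
\end{equation}

\subsection{Identification with skewsymmetric arrays}\label{sec:2.3}

This subsection only serves to match our notation with that of \cite{DSK13}.
An element of $\tO^k$ is uniquely of the form
$$
Q=\frac1{k!}\sum Q^{m_1\dots m_k}_{i_1\dots i_k}\,
\theta_{i_1}^{(m_1)}\cdots\theta_{i_k}^{(m_k)}\,,
$$
with coefficients skewsymmetric in the pairs $(i_a,m_a)$. It corresponds to the array of
polynomials $Q_{i_1\dots i_k}(\lambda_1,\dots,\lambda_k)
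=\sum Q^{m_1\dots m_k}_{i_1\dots i_k}\lambda_1^{m_1}\cdots\lambda_k^{m_k}$.
On arrays, $\partial$ acts as $\partial+\lambda_1+\dots+\lambda_k$, and the array of
$\eta_{n\ell+j}Q$ is
$$
\sum_{a=0}^k(-1)^a\,Q_{i_0\dots\widehat{i_a}\dots i_k}
(\lambda_0,\dots,\widehat{\lambda_a},\dots,\lambda_k)\,
(\lambda_a+\partial)^nK_{ji_a}(\lambda_a)\,.
$$
So \eqref{eq:delta} is the differential $\delta_K$ of \cite[Sections 9.5, 10.5]{DSK13},
and $\Lambda^k$ is the space denoted there by $\tO^k_{0,0}$.

In \cite{DSK13}, the space $\Sigma_k(K^*)\subset(\Lambda^k)^\ell$ is defined by the vanishing of
the total skewsymmetrization $\langle K^*\circ P\rangle^-$. Written out, this is $\frac1{k+1}$
times the array of $\sum_j\eta_jP_j$, with $\lambda_0$ replaced by
$-\lambda_1-\dots-\lambda_k-\partial$ acting from the left.
By division with remainder, it vanishes if and only if that array is
$\partial+\lambda_0+\dots+\lambda_k$ applied to another array.
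The quotient is unique, hence skewsymmetric, and we arrive at \eqref{eq:sigma}.


\section{Computation of the cohomology}\label{sec:3}

\subsection{The generalized de Rham complex}\label{sec:3.1}

By \eqref{eq:delta},
\begin{equation}\label{eq:triangular}
\eta_{n\ell+j}\in\sum_{i\in I}(K_N)_{ji}\,\theta_i^{(n+N)}
+\sum_{i\in I,\ m<n+N}\mc F\,\theta_i^{(m)}\,.
\end{equation}
Since $K_N$ is invertible, it follows that
\begin{equation}\label{eq:free}
\text{$\tO^\bullet$ is freely generated over $\mc V$ by the $\theta_i^{(n)}$, $n<N$,
and the $\eta_r$, $r\geq1$.}
\end{equation}
The $D_t$ kill the new generators, so they still act coefficientwise.

\begin{theorem}[{\cite[Theorem 11.2]{DSK13}}]\label{th:derham}
In $\tO^\bullet$ we have $\Ker\delta_K=\Lambda\oplus\im\delta_K$.
Thus the inclusion of $\Lambda$ induces isomorphisms
$\Lambda^k\simeq H^k(\tO^\bullet,\delta_K)$ of spaces of dimension $\binom{N\ell}{k}$ over $\mc F$.
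\end{theorem}

\begin{proof}
Elements of $\Lambda$ are closed. The sum is direct because $\im\delta_K$ lies in the ideal
generated by the $\eta_r$, which meets $\Lambda$ in $0$ by \eqref{eq:free}.

Let $A_r$ be the subalgebra generated by $\Lambda$, $\mc V_r$ and $\eta_1,\dots,\eta_r$.
Then $A_0=\Lambda$ and $\bigcup_rA_r=\tO^\bullet$. So it suffices to show that, for $r\geq1$,
a closed $\omega\in A_r$ differs by an exact element from an element of $A_{r-1}$.
Write $\omega=\eta_ra+b$, where $a,b\in A_r$ do not involve $\eta_r$.
Applying normality to each coefficient of $a$, we find $c\in A_r$, not involving $\eta_r$,
with $D_rc=a$. Then
$$
\omega'=\omega-\delta_Kc=b-\sum_{t<r}\eta_tD_tc
$$
is closed, lies in $A_r$, and does not involve $\eta_r$.
The coefficient of $\eta_r$ in $\delta_K\omega'=0$ is $D_r\omega'$.
Hence $D_r\omega'=0$, and $\omega'\in A_{r-1}$.
\end{proof}

In particular, a closed element of the ideal generated by the $\eta_r$ is exact.
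We can therefore fix elements $u_j\in\mc V$ with
\begin{equation}\label{eq:u}
\delta_Ku_j=\eta_j\,,\qquad j\in I\,.
\end{equation}
When $\mc V$ is given as an extension of the algebra of differential polynomials,
we take for $u_j$ the dependent variables themselves.

\subsection{The generalized variational complex}\label{sec:3.2}

We need three lemmas. For $0\neq\omega\in\tO^k$, $k\geq1$, let $\ord\omega$ be the largest $n$
such that some $\theta_i^{(n)}$ occurs in $\omega$, written in the original generators.

\begin{lemma}\label{lem:order}
If $0\neq\omega\in\tO^k$, $k\geq1$, then $\partial\omega\neq0$ and
$\ord\partial\omega=\ord\omega+1$.
Consequently, if $\zeta\in\tO^\bullet$ and $\partial\zeta$ is closed, then $\zeta$ is closed.
\end{lemma}

\begin{proof}
Let $n=\ord\omega$ and let $\theta_i^{(n)}$ occur in $\omega$.
No generator of order greater than $n+1$ occurs in $\partial\omega$.
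The identity
$\big[\frac{\partial}{\partial\theta_i^{(n+1)}},\partial\big]=\frac{\partial}{\partial\theta_i^{(n)}}$,
which is checked on generators, gives
$$
\frac{\partial}{\partial\theta_i^{(n+1)}}(\partial\omega)
=\frac{\partial\omega}{\partial\theta_i^{(n)}}\neq0\,.
$$
For the last claim, note that $\partial\delta_K\zeta=\delta_K\partial\zeta=0$, and that
$\delta_K\zeta$ has no component of degree $0$.
\end{proof}

\begin{lemma}\label{lem:key}
For $C\in\Lambda^k$ there are unique $\nabla C\in\Lambda^k$ and $\iota_jC\in\Lambda^{k-1}$,
$j\in I$, such that
\begin{equation}\label{eq:key}
\partial C=\nabla C+\sum_{j\in I}\eta_j\,\iota_jC\,.
\end{equation}
The map $\nabla$ is an even derivation of $\Lambda$, equal to $\partial$ on $\mc F$, and the
$\iota_j$ are odd derivations. Setting $sC=\sum_{j\in I}u_j\,\iota_jC\in\tO^{k-1}$, we have
\begin{equation}\label{eq:key2}
\partial C=\nabla C+\delta_K(sC)\,.
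\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:triangular}, $\theta_i^{(N)}\in\Lambda^1+\sum_{j\in I}\mc F\eta_j$.
Hence $\partial$ maps the generators of $\Lambda$, and so by the Leibniz rule all of $\Lambda$,
into $\Lambda+\sum_{j\in I}\eta_j\Lambda$. This sum is direct by \eqref{eq:free}, which proves
\eqref{eq:key}. The components of the identity $\partial(BC)=(\partial B)C+B\,\partial C$ in this
direct sum are the Leibniz rules for $\nabla$ and the $\iota_j$.
Finally, \eqref{eq:key2} follows from \eqref{eq:u} and $\delta_K\Lambda=0$.
\end{proof}

Let $Z^k=\{C\in\Lambda^k\mid\nabla C=0\}$.

\begin{lemma}\label{lem:count}
If $\mc F$ is linearly closed, then $\nabla\Lambda^k=\Lambda^k$ and
$\dim_{\mc C}Z^k=\binom{N\ell}{k}$ for all $k\in\mb Z_+$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:app}, $\Lambda^1$ has an $\mc F$-basis $\xi_1,\dots,\xi_{N\ell}$ killed by
$\nabla$. The monomials $\xi_{a_1}\cdots\xi_{a_k}$, $a_1<\dots<a_k$, form an $\mc F$-basis of
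$\Lambda^k$, and, $\nabla$ being a derivation,
$$
\nabla(f\,\xi_{a_1}\cdots\xi_{a_k})=(\partial f)\,\xi_{a_1}\cdots\xi_{a_k}\,,\qquad f\in\mc F\,.
$$
It remains to recall that $\partial:\mc F\to\mc F$ is surjective with kernel $\mc C$.
\end{proof}

The full statement of the theorem mentions two maps of the long exact sequence attached to
$\partial\tO^\bullet\subset\tO^\bullet$, although the proof does not use that sequence. They are
$$
H^k(\Omega^\bullet)\stackrel{\gamma_k}{\longrightarrow}H^{k+1}(\partial\tO^\bullet)
\stackrel{\alpha_{k+1}}{\longrightarrow}H^{k+1}(\tO^\bullet)\,,
$$
where $\gamma_k[\tint\omega]=[\delta_K\omega]$ and $\alpha_{k+1}$ is induced by the inclusion.
By Theorem \ref{th:derham} and Lemma \ref{lem:order}, the maps $C\mapsto[\partial C]$ and
$C\mapsto[C]$ identify $\Lambda^{k+1}$ with the second and the third space respectively.
Then \eqref{eq:key2} says that $\alpha_{k+1}=\nabla$, so that $\Ker\alpha_{k+1}=Z^{k+1}$.

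\begin{theorem}[{\cite[Theorem 11.10]{DSK13}}]\label{th:main}
Let $\mc V$ be a normal algebra of differential functions whose quasiconstants form a linearly
closed differential field $\mc F$. Let $K$ be an $\ell\times\ell$ matrix differential operator
over $\mc F$ of order $N$ with invertible leading coefficient, and let $k\in\mb Z_+$.
\begin{enumerate}[(a)]
\item
The equation $\partial\phi_k(P)=\sum_{j\in I}\eta_jP_j$ defines a $\mc C$-linear isomorphism
$\phi_k:\Sigma_k(K^*)\to\Ker\alpha_{k+1}=Z^{k+1}$. Its inverse is $C\mapsto(\iota_jC)_{j\in I}$.
\item
The formula $\chi_k(P)=\big[\tint\sum_{j\in I}u_jP_j\big]$ defines a $\mc C$-linear isomorphism
$\chi_k:\Sigma_k(K^*)\to H^k(\Omega^\bullet,\delta_K)$, and
$$
\dim_{\mc C}H^k(\Omega^\bullet,\delta_K)=\binom{N\ell}{k+1}\,.
$$
\item
We have $\gamma_k\circ\chi_k=\phi_k$. Hence $\gamma_k$ is an isomorphism onto $Z^{k+1}$, with
inverse $C\mapsto[\tint sC]$.
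\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $P\in\Sigma_k(K^*)$, so that $\sum_j\eta_jP_j=\partial C$ with $C\in\tO^{k+1}$.
The left-hand side is closed and involves only generators of order at most $N$.
By Lemma \ref{lem:order}, $C$ is unique, is closed, and involves only the $\theta_i^{(n)}$ with
$n<N$. In view of \eqref{eq:free}, the equation $\sum_r\eta_rD_rC=0$ forces $D_rC=0$ for all $r$,
that is, $C\in\Lambda^{k+1}$. Uniqueness in \eqref{eq:key} now gives $\nabla C=0$ and
$P_j=\iota_jC$. Conversely, if $C\in Z^{k+1}$, then by \eqref{eq:key} the tuple $(\iota_jC)_j$ lies
in $\Sigma_k(K^*)$ and is mapped to $C$ by $\phi_k$.

(b) For $C\in Z^{k+1}$ we have $\delta_K(sC)=\partial C$ by \eqref{eq:key2}, so $\tint sC$ is a
cocycle. By (a) and Lemma \ref{lem:count}, it suffices to prove that the map
\begin{equation}\label{eq:iso}
Z^{k+1}\to H^k(\Omega^\bullet,\delta_K)\,,\qquad C\mapsto[\tint sC]\,,
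\end{equation}
is bijective.

Suppose that $sC=\delta_K\sigma+\partial\rho$. Applying $\delta_K$, we get
$\partial C=\partial\delta_K\rho$. So $C=\delta_K\rho$ by Lemma \ref{lem:order}, and $C=0$ by
Theorem \ref{th:derham}. Thus \eqref{eq:iso} is injective.

Now let $\tint\omega\in\Omega^k$ be a cocycle, so that $\delta_K\omega=\partial\zeta$ with
$\zeta\in\tO^{k+1}$. By Lemma \ref{lem:order}, $\zeta$ is closed, and by Theorem \ref{th:derham},
$\zeta=C+\delta_K\rho$ with $C\in\Lambda^{k+1}$. Then \eqref{eq:key2} gives
$$
\delta_K(\omega-\partial\rho-sC)=\nabla C\,.
$$
The left-hand side is exact and the right-hand side lies in $\Lambda$, so both vanish.
Hence $C\in Z^{k+1}$ and, by Theorem \ref{th:derham} again,
\begin{equation}\label{eq:last}
\omega-\partial\rho-sC=B+\delta_K\sigma\,,\qquad B\in\Lambda^k\,.
\end{equation}
By Lemma \ref{lem:count}, $B=\nabla B'=\partial B'-\delta_K(sB')$ for some $B'\in\Lambda^k$.
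Therefore $[\tint\omega]=[\tint sC]$, and \eqref{eq:iso} is surjective.

(c) This is the identity
$\delta_K\big(\sum_ju_jP_j\big)=\sum_j\eta_jP_j=\partial\phi_k(P)$.
\end{proof}

\subsection{An explicit basis of $H^k(\Omega^\bullet,\delta_K)$}\label{sec:3.3}

Let $\xi_1,\dots,\xi_{N\ell}$ be as in the proof of Lemma \ref{lem:count}, and put
$c_a=s\xi_a\in\mc V$. By \eqref{eq:iso}, the $\tint c_a$ form a basis of
$H^0(\Omega^\bullet,\delta_K)$; for skewadjoint $K$ they are the Casimir functionals.
Since the $\iota_j$ are odd derivations, \eqref{eq:iso} also shows that the classes of
$$
\int\sum_{p=0}^k(-1)^p\,c_{a_p}\,\xi_{a_0}\cdots\widehat{\xi_{a_p}}\cdots\xi_{a_k}\,,
\qquad 1\leq a_0<\dots<a_k\leq N\ell\,,
$$
form a basis of $H^k(\Omega^\bullet,\delta_K)$.

\begin{example}
Let $\ell=1$ and $K=\partial^3$, and let $x\in\mc F$ satisfy $\partial x=1$. We may take
$$
\xi_1=\theta''\,,\qquad\xi_2=x\theta''-\theta'\,,\qquad
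\xi_3=\tfrac12x^2\theta''-x\theta'+\theta\,,
$$
so that $c_1=u$, $c_2=xu$, $c_3=\frac12x^2u$. Here $\xi_1\xi_2\xi_3=\theta\theta'\theta''$ and
$s(\theta\theta'\theta'')=u\theta\theta'$. Thus $H^2(\Omega^\bullet,\delta_K)$ is spanned by the
class of $\tint u\theta\theta'$. Up to a scalar this is the operator $u'+2u\partial$, which
together with $\partial^3$ makes up the second Hamiltonian structure of the KdV equation \cite{Mag}.
\end{example}

\begin{remark}
If $\mc F$ is an arbitrary differential field, the proof is valid up to \eqref{eq:last}. It shows
that $(B,C)\mapsto[\tint(B+sC)]$ maps $\Lambda^k\oplus Z^{k+1}$ onto
$H^k(\Omega^\bullet,\delta_K)$. The kernel contains $\nabla\Lambda^k\oplus0$ by \eqref{eq:key2}.
Conversely, if $B+sC=\delta_K\sigma+\partial\rho$, then $C=\delta_K\rho=0$ as before.
So $\rho$ is the sum of some $B'\in\Lambda^k$ and an exact element, and then $B-\nabla B'$ is
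exact, hence zero. Therefore
$$
H^k(\Omega^\bullet,\delta_K)\simeq\big(\Lambda^k/\nabla\Lambda^k\big)\oplus Z^{k+1}\,.
$$
\end{remark}

\begin{remark}
For the dimension formula, the invertibility of $K_N$ can be weakened.
Suppose only that elementary row operations over $\mc F[\partial]$ bring $K$ to a triangular
matrix with nonzero diagonal entries, of orders $n_1,\dots,n_\ell$.
This means that $K$ has nonzero Dieudonn\'e determinant, of degree $d=\sum_in_i$.
Row operations affect neither the $\mc F$-span of the $\eta_r$ nor their linear independence.
Applying the case $\ell=1$ to each diagonal entry, we see that \eqref{eq:free} holds with $n<n_i$
in place of $n<N$. Define $\Lambda$ by means of these $d$ generators.
Then \eqref{eq:key} holds with a finite sum over all the $\eta_r$, and \eqref{eq:key2} holds with
$sC=\sum_{j,n}(\partial^nu_j)\,\iota_{n\ell+j}C$.
The proofs of Theorem \ref{th:derham}, of Lemma \ref{lem:count} and of the bijectivity of
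\eqref{eq:iso} are unchanged. Thus, for $\mc F$ linearly closed,
$\dim_{\mc C}H^k(\Omega^\bullet,\delta_K)=\binom{d}{k+1}$.
\end{remark}


\appendix

\section{Differential modules over a linearly closed field}

The definition of a linearly closed field refers only to scalar equations.
The following standard lemma extends it to first order systems.

\begin{lemma}\label{lem:app}
Let $\mc F$ be a linearly closed differential field, $E$ a finite-dimensional vector space over
$\mc F$, and $\nabla:E\to E$ an additive map with $\nabla(fv)=(\partial f)v+f\nabla v$ for
$f\in\mc F$, $v\in E$. Then $E$ has a basis killed by $\nabla$.
\end{lemma}

\begin{proof}
We use induction on $d=\dim E$, the case $d=0$ being trivial.
The ring $\mc F[\partial]$ acts on $E$, with $\partial$ acting as $\nabla$.
Take $0\neq v\in E$, and a nonzero operator $A=\sum_{n=0}^ma_n\partial^n$ of least order $m$ which
kills $v$. It exists since $d<\infty$, and $m\geq1$.
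As $\mc F$ is linearly closed, there is $0\neq f\in\mc F$ with $\sum_n(-\partial)^n(a_nf)=0$.
For $g\in\mc F$, integration by parts shows that the operator $g\partial^n$ is congruent to the
function $(-\partial)^n(g)$ modulo $\partial\circ\mc F[\partial]$.
Hence $fA=\partial\circ R$, where $R$ is a nonzero operator of order $m-1$.
The vector $\xi_1=Rv$ is nonzero by the minimality of $m$, and $\nabla\xi_1=fAv=0$.

By the inductive assumption applied to $E/\mc F\xi_1$, there is a basis $\xi_1,v_2,\dots,v_d$ of
$E$ with $\nabla v_a=g_a\xi_1$, $g_a\in\mc F$. Choose $h_a\in\mc F$ with $\partial h_a=g_a$.
Then $\xi_1$ and the vectors $\xi_a=v_a-h_a\xi_1$, $2\leq a\leq d$, form the required basis.
\end{proof}


\end{document}
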